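\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Complete surfaces with flat normal bundle]
{Complete surfaces in $\mathbb{R}^4$ with flat normal bundle and Gauss curvature at most $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct a smooth proper immersion of the four-punctured sphere into $\R^4$ with flat normal bundle and Gauss curvature $K\le -1$. Thus Efimov's theorem does not extend to surfaces with flat normal bundle in any codimension greater than one.
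\end{abstract}

\maketitle

\section{Introduction}

Complete surfaces of negative curvature are a classical testing ground for the interplay of intrinsic and extrinsic geometry (see the survey \cite{Rozendorn}). Hilbert showed that $\R^3$ contains no complete surface with $K=-1$, and Efimov showed that it contains no complete $C^2$ surface with $K\le -1$ (\cite{Efimov}, see also \cite{Milnor}). Without a further hypothesis both theorems fail in $\R^4$. For $K\le-1$ there are the examples of Rozendorn and Perelman (\cite{Rozendorn, Perelman}), and the hyperbolic plane itself has recently been realized in $\R^4$ (\cite{OpenAI, Guimaraes}).

The natural further hypothesis is flatness of the normal bundle. It holds automatically in codimension one, and it says that the surface still has lines of curvature. In coordinates $(u,v)$ along these lines the Gauss--Codazzi equations read
\begin{equation}\label{GC}
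\begin{gathered}
(x_1,y_1)_v=b\,(x_2,y_2),\qquad (x_2,y_2)_u=a\,(x_1,y_1),\\
a_u+b_v=-\ip{y_1}{y_2},
\end{gathered}
\end{equation}
where $x_1^2du^2+x_2^2dv^2$ is the induced metric and $y_1/x_1$, $y_2/x_2$ are the principal normals, written in a parallel normal frame. The codimension enters only as the number of components of $y_1$ and $y_2$.

Whether Hilbert's theorem survives under this hypothesis is a question discussed in \cite{Brander}, \cite{Aminov} and \cite{DOV}, and the known results are obstructions. Nikolayevsky \cite{Nikolayevsky} proved that a complete hyperbolic manifold immersed with flat normal bundle must be simply connected. Its mean curvature must be unbounded (\cite{Bolotov}) and its second fundamental form must grow exponentially (\cite{DOV}). Surfaces in $S^3$ have flat normal bundle in $\R^4$, and for them Schlenker \cite{Schlenker} proved a version of Efimov's theorem under a condition on the gradient of $K$.

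Our aim is to decide the question for Efimov's theorem. We show in Theorem \ref{main} that \emph{there is a smooth complete surface in $\R^4$ with flat normal bundle and $K\le-1$}. It is a properly immersed sphere with four punctures, so Nikolayevsky's theorem does not extend to $K\le-1$ either. We know of no earlier example in any codimension. The curvature of our surface is far from constant, and the question for $K=-1$ remains open.

The ends of the surface are thin horns whose cross sections are figure eights. They are modelled on the four horns, of finite length, of Vaigant's saddle surface (see \cite{Rozendorn}) and of Martinez-Maure's hyperbolic hedgehog \cite{MM}. Each horn contains a straight line. Along this line $\sqrt{-K}$ is the speed of the tangent plane, and the motion of the tangent plane uses up the tangent indicatrix of the cross section. A complete horn therefore needs an unlimited supply of indicatrix. We will see that in $\R^4$ the indicatrix can be lengthened at will inside the horn. The device is a corrugation in the spirit of Nash \cite{Nash}, produced by two controls oscillating in resonance, as is familiar in control theory (\cite{SussmannLiu}).

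The sections are arranged as follows. In Section \ref{sec:pre} we write \eqref{GC} as a control system for a line of curvature. In Section \ref{sec:thin} we construct thin horns, and in Section \ref{sec:pump} we lengthen their indicatrix. Section \ref{sec:initial} provides the central part of the surface. In Section \ref{sec:round} we make the surface smooth across the straight lines, and in Section \ref{sec:complete} we assemble it by reflections.

\section{Preliminaries}\label{sec:pre}

\subsection{Surfaces with flat normal bundle}

Let $x_1,x_2>0$ and $a,b$ be real functions of $(u,v)$, and let $y_1,y_2$ take values in $\R^2$. For a map $f$ into $\R^4$ and an orthonormal frame $(e_1,e_2,\xi_1,\xi_2)$ consider
\begin{equation}\label{frame}
\begin{aligned}
f_u&=x_1e_1,& (e_1)_u&=-be_2+y_1\cdot\xi,& (e_2)_u&=be_1,& (\xi_\alpha)_u&=-y_1^\alpha e_1,\\
f_v&=x_2e_2,& (e_2)_v&=-ae_1+y_2\cdot\xi,& (e_1)_v&=ae_2,& (\xi_\alpha)_v&=-y_2^\alpha e_2,
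\end{aligned}
\end{equation}
where $y\cdot\xi=y^1\xi_1+y^2\xi_2$. The compatibility condition is \eqref{GC}. For the integration it suffices that the coefficients and the derivatives occurring in \eqref{GC} are continuous. For smooth coefficients $f$ is a smooth immersion with parallel normal frame $(\xi_1,\xi_2)$, and
\[
K=-\frac{\kappa}{x_1x_2},\qquad\text{where}\quad \kappa:=-\ip{y_1}{y_2}.
\]
We abbreviate $z_i=(x_i,y_i)$. Unless stated otherwise, distances between functions refer to the supremum norm.

\subsection{Patches between a line and a mirror}

Put $L=\pi/2$. We consider \eqref{GC} on $\Delta(P,P')=\{P\le u\le P',\ u\le v\le L\}$, with the boundary conditions $b(u,L)=0$ and
\begin{equation}\label{bc}
x_2=x_1\tan\delta,\qquad y_1=-y_2\tan\delta,\qquad \delta'=b-a\qquad\text{on } v=u.
\end{equation}
Here $\delta(u)\in(0,\pi/2)$ is a further unknown. By \eqref{frame} and \eqref{bc}, the vector $e_0=\cos\delta\,e_1+\sin\delta\,e_2$ is constant along the diagonal, and $f$ maps the diagonal into a line $\ell$ of direction $e_0$. Along $v=L$ the vector $\nu=-e_2$ is constant, and $f$ maps this edge into a hyperplane $\Pi$ with normal $\nu$.

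The components $(n_1,n,n^\perp)\in\R\times\R\times\R^2$ of $\nu$ in the frame are determined on each line $u=P$ by
\begin{equation}\label{nu}
(n_1)_v=an,\qquad n_v=-an_1+\ip{y_2}{n^\perp},\qquad n^\perp_v=-ny_2
\end{equation}
and by their value $(0,-1,0)$ at $v=L$. The inclusion $\ell\subset\Pi$ is equivalent to the \emph{closing conditions}
\begin{equation}\label{closing}
\int_P^Lx_2n\,dv=0,\qquad n(P)\tan\delta=\int_P^Lan\,dv .
\end{equation}
In particular, if they hold for one value of $u$, then they hold for all.

\begin{definition}
A \emph{state} $S=(P,\delta,a,x_2,y_2)$ consists of numbers $P\in[0,L)$, $\delta\in(0,\pi/2)$ and continuous functions $a$, $x_2>0$, $y_2$ on $[P,L]$ satisfying \eqref{closing}. A \emph{control} is a $C^1$ function $b$ of $v$ with $b(L)=0$.
\end{definition}

A state at time $u$ and a control determine
\begin{equation}\label{z1}
x_1=x_2(u)\cot\delta+\int_u^vbx_2,\qquad y_1=-y_2(u)\tan\delta+\int_u^vby_2 .
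\end{equation}
The remaining equations are
\begin{equation}\label{ode}
\delta'=b(u)-a(u),\qquad a_u=\kappa-b_v,\qquad (z_2)_u=az_1 .
\end{equation}
If we let $v$ range over the fixed interval $[P,L]$, this is an ordinary differential equation in a Banach space, locally Lipschitz in the state. Let the control depend piecewise continuously on $u$. A solution on $\Delta(P,P')$ will then be called a \emph{patch}. Its \emph{length} is the length $\int x_2(u,u)/\sin\delta\,du$ of its side on $\ell$.

For $0<c\le1$ we call a control \emph{$c$-admissible} at a state if
\[
x_1>0,\qquad \kappa>c\,x_1x_2,\qquad \int_u^Lx_2\,dv<1/c .
\]
A patch is $c$-admissible if this holds at all times, one-sided limits included. For $c=1$ we simply say \emph{admissible}.

By \eqref{z1}, the $c$-admissible controls at a given state form a convex set. Interpolating linearly between controls on short time intervals, we obtain

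\begin{lemma}\label{interpolate}
Let a $c$-admissible patch be given, and let $b_*$ be $c$-admissible at its initial state. Then there is a $c$-admissible patch with the same domain and initial state, whose control is continuous in $u$ and starts with $b_*$, and whose final state and length are arbitrarily close to the given ones.
\end{lemma}

\subsection{Profiles}

A very thin cross section $u=\mathrm{const}$ is almost a curve in $e_0^\perp\cong\R^3$. We now describe these curves. We fix a number $q\in(0,L)$, to be specified in Section \ref{sec:initial}.

For a continuous $y:[P,L]\to\R^2\setminus\{0\}$ let $(\T,\xi_1,\xi_2)$ be an orthonormal frame of $\R^3$ with
\[
\T'=y\cdot\xi,\qquad \xi_\alpha'=-y^\alpha\T,\qquad \T(L)=-\nu .
\]
We call $\T$ the \emph{indicatrix} of $y$. For $r\le v$ we put
\[
\bar n(v)=\ip{\T(v)}{\nu},\qquad k(r,v)=-\ip{\T(r)}{\T'(v)}=\int_r^v\ip{\T'(r')}{\T'(v)}\,dr' .
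\]
The quotient $k(r,v)/(v-r)$ extends continuously to $r=v$, where it equals $|y(v)|^2$, and it depends continuously on $y|_{[r,v]}$. For this reason the strict inequalities in the next definition are stable under small perturbations.

\begin{definition}
A \emph{profile} is a triple $(P,y,w)$, where $P<q$ and $w$ is a positive continuous function on $[P,L]$, such that
\begin{equation}\label{profile}
\int_P^Lw\bar n\,dv=0,\qquad \int_P^vw(r)k(r,v)\,dr>0\quad\text{for } P<v\le L .
\end{equation}
A \emph{limit datum} $G=(P,y,w,m)$ is a profile together with a continuous function $m$ such that
\begin{enumerate}
\item[(G1)] $\bar n>0$ on $[P,q]$, and $k(q,v)>0$ for $q<v\le L$;
\item[(G2)] $V|y(P)|>2$, where $V=-\big(w(P)\bar n(P)\big)^{-1}\int_P^Lmw\bar n\,dv$;
\item[(G3)] $w,y^1,y^2$ are linearly independent on $[P,q]$.
\end{enumerate}
\end{definition}

The curve described by a profile is $\gamma(v)=\int_P^vw\T$. Its components $\beta=-\ip{\gamma}{\T}$ and $\eta^\alpha=\ip{\gamma}{\xi_\alpha}$ vanish at $P$ and satisfy
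\begin{equation}\label{eta}
\beta'=-w-\ip{\eta}{y},\qquad \eta'=\beta y .
\end{equation}
The inequality in \eqref{profile} says that $\ip{\eta}{y}<0$ on $(P,L]$.

The next lemma shows that the part of the indicatrix before $q$ may be arbitrarily complicated.

\begin{lemma}\label{weights}
Assume $\bar n(q)>0$ and $k(q,v)>0$ for $q<v\le L$, and let $P<P^*<q$. Then there is a smooth $\psi\ge0$, supported in $(q,L)$, with the following property. For all large $\Lambda$ and all $p\in[P,P^*]$, the function
\[
W(p,v)=e^{-\Lambda(v-q)^2}+\psi(v)\int_p^Le^{-\Lambda(r-q)^2}\bar n(r)\,dr
\]
makes $(p,y,W(p,\cdot))$ a profile.
\end{lemma}

\begin{proof}
By continuity of $k(r,v)/(v-r)$ there are $c_0,d>0$ such that $k(r,v)\ge c_0(v-r)$ whenever $v-r\le d$ or $|r-q|\le d$. We may assume $P^*<q-d$ and $\bar n<0$ on $[L-d,L]$. Choose $\psi$ supported in $(L-d,L)$ with $\int\psi\bar n=-1$. This gives the equality in \eqref{profile}. Since $\bar n(q)>0$, the coefficient of $\psi$ is positive for large $\Lambda$, so the term with $\psi$ contributes non-negatively to the inequality.

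It remains to treat $\int_p^ve^{-\Lambda(r-q)^2}k(r,v)\,dr$. The integrand is positive except possibly where $r<v-d$ and $|r-q|>d$. If such points $r\ge p$ exist, then $[p,v]$ contains the interval $[v^*-d/2,v^*-d/4]$, where $v^*=\min(v,q)$. On this interval $k\ge c_0d/4$, and the Gaussian is at least $e^{3\Lambda d^2/4}$ times as large as at any exceptional point. Hence the integral is positive for large $\Lambda$.
\end{proof}

By a \emph{path} starting at a limit datum $(P,y,w,m)$ we mean a family of profiles $(P_s,y,w_s)$, $0\le s\le\tau$, with the following properties. The curve $s\mapsto w_s$ is $C^2$, the function $P_s$ is $C^1$, and
\[
P_0=P,\qquad w_0=w,\qquad m_0=m,\qquad \dot P_s|y(P_s)|>2,\qquad\text{where } m_s:=-\dot w_s/w_s .
\]
Differentiating the equality in \eqref{profile}, we see that $\dot P_s$ is the number $V$ formed from $(P_s,y,w_s,m_s)$. Conversely, by (G1) this equality determines $P_s$ from $w_s$. For example, $w_s=e^{-sm}w$ defines a path for small $\tau$.

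\begin{lemma}\label{path}
Let $(P,y,w,m)$ be a limit datum and $P<P^*<q$. Assume that $\int_P^{P^*}|y|>3$ and that $y^1,y^2$ are linearly independent on $[P^*,q]$. Then a path with $\tau\ge1$ starts at this datum and ends at a limit datum.
\end{lemma}

\begin{proof}
Gaussians with different $\Lambda$ are linearly independent. So we can choose $\Lambda$ in Lemma \ref{weights} such that $W(P^*,\cdot),y^1,y^2$ are independent on $[P^*,q]$.

On a short interval $[0,s_0]$ let $P_s$ be determined by $e^{-sm}w$. Extend it as a $C^1$ function with $\dot P_s|y(P_s)|>2$, and with $\dot P_s|y(P_s)|=5/2$ for $s\ge2s_0$, until it reaches $P^*$ at a time $\tau$. For small $s_0$ this can be done with $\tau\ge1$. Put
\[
w_s=(1-\chi(s))e^{-sm}w+\chi(s)W(P_s,\cdot),
\]
where $\chi$ increases smoothly from $0$ to $1$ inside $(0,s_0)$. Since \eqref{profile} is convex in $w$, this is a $C^1$ family of profiles. Finally, approximate $s\mapsto w_s$ in $C^1$ by a smooth curve with the same value and derivative at $s=0$, and redefine $P_s$ by the equality in \eqref{profile}. All other conditions are open.
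\end{proof}

\section{Thin patches}\label{sec:thin}

From here on, functions on $[P,L]$ are extended to the left as constants whenever different values of $P$ are compared. We will use the following standard consequence of the Arzel\`a--Ascoli theorem: if the coefficients of a linear ordinary differential equation are bounded and converge weakly, and the initial values converge, then the solutions converge uniformly.

\begin{definition}
A sequence of states $S_j=(P^j,\delta^j,a^j,x_2^j,y_2^j)$ \emph{collapses} to the limit datum $G=(P,y,w,m)$ if there are positive numbers $\lambda_j,\mu_j$ with $\mu_j\to\infty$ and $\lambda_j^2\mu_j^3\to0$ such that
\[
P^j\to P,\qquad y_2^j\to y,\qquad x_2^j/\lambda_j\to w,\qquad m^j:=-a^j/x_2^j-\mu_j\to m .
\]
We say that it \emph{collapses with oscillation} $p_j$ if instead of $y_2^j\to y$ we have $y_2^j-p_j\to y$, where
\begin{equation}\label{osc}
p_j(v)=\phi(v)\cos(\omega_jv)\,\zeta(v),\qquad \omega_j\to\infty .
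\end{equation}
Here $\zeta$ is $\eta/|\eta|$ rotated by $\pi/2$, and $\phi$ is a smooth function supported in an interval $(P_1,q)$ such that $w,y^1,y^2$ are independent on $[P,P_1]$. The case $\phi=0$ is allowed.

A state $S$ is \emph{extendable} if there is a sequence of admissible patches starting at $S$ whose final states collapse to a limit datum.
\end{definition}

\begin{proposition}\label{collapse}
\begin{enumerate}
\item[(a)] Let $S_j$ collapse to $G$ with oscillation $p_j$. Then $S_j$ is extendable for large $j$. The corresponding limit datum can be taken to be
\[
G_j=(P,\,y+p_j,\,w,\,m)+o(1).
\]
Moreover, there are admissible controls at $S_j$ for which $y_1/|y_1|\to\eta/|\eta|$ locally uniformly on $(P,L]$.

\item[(b)] Let $S_j$ collapse to $G$, and let a path of duration $\tau$ lead from $G$ to a limit datum $G'$. Then for large $j$ there are admissible patches of length at least $\tau$ which start at $S_j$ and whose final states collapse to $G'$.
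\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts together. In case (a) we use the path $w_s=e^{-sm}w$ and the solution of $\dot\mu=\mu^2/2$, $\mu(0)=\mu_j$, on the interval $0\le s<2/\mu_j$. In case (b) we use the given path and $\mu\equiv\mu_j$ on $0\le s\le\tau$. Put
\[
\lambda(s)=\lambda_j\exp\Big(-\int_0^s\mu\Big),\qquad \hat m(s)=m_s+m^j-m .
\]
Then $\lambda^2\mu^3$ is non-increasing, and $(\lambda^2\mu^2)^{\textstyle\cdot}\le-\lambda^2\mu^3$. Hence
\begin{equation}\label{small}
\sup\lambda^2\mu^3\to0,\qquad \int\lambda^2\mu^3\,ds\le\lambda_j^2\mu_j^2\to0 .
\end{equation}
All estimates below are uniform in $s$, $v$ and $j$, and $o(1)$ refers to $j\to\infty$.

{\bf Step 1: The control.} We use $s$ as time, where $ds=x_1(u,u)\,du$, and divide $x_1,y_1,b$ by $x_1(u,u)$. Then \eqref{GC} holds with $s$ in place of $u$. At the left endpoint $v=u(s)$ we have
\begin{equation}\label{bcs}
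x_1=1,\qquad \tan\delta=x_2\dot u,\qquad y_1=-x_2\dot u^2y_2 .
\end{equation}
We want to maintain the relation $a=-(\mu+\hat m)x_2$, which holds for $s=0$. This amounts to
\[
a_s=g:=-(\dot\mu+\dot{\hat m})x_2-(\mu+\hat m)ax_1 .
\]
Thus the control has to solve the linear boundary value problem
\begin{equation}\label{bvp}
b_v=-g-\ip{y_1}{y_2},\qquad (y_1)_v=by_2,\qquad (x_1)_v=bx_2,\qquad b(L)=0,
\end{equation}
with the values \eqref{bcs} at the left endpoint. As long as this problem is uniquely solvable, it defines $b$ as a locally Lipschitz function of the state and of $\mu,\hat m,\dot{\hat m}$. The resulting equation is locally Lipschitz in the unknowns $(s,\delta,a,z_2)$, with $u$ as independent variable, provided $\dot{\hat m}$ is Lipschitz in $s$. In case (a) this is clear. In case (b) we achieve it by replacing $m_s$ with smooth curves which converge to it in $C^1$ as $j\to\infty$ and have the same initial value.

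Write $x_2=\lambda X$. We consider the maximal interval on which the solution exists and $(u,\,y_2-p_j,\,X)$ stays within a small fixed distance of $(P_s,y,w_s)$. There
\begin{equation}\label{g}
g=\big((\mu+\hat m)^2x_1-\dot\mu-\dot{\hat m}\big)\lambda X .
\end{equation}

{\bf Step 2: Estimates.} We have $a=O(\lambda\mu)$. By \eqref{nu}, $n_1=O(\lambda\mu)$ and $n$ is close to $\bar n$. So $n(u)$ is bounded below by a positive constant. The closing conditions give
\begin{equation}\label{speed}
\dot u=-\frac{1}{X(u)n(u)}\int_u^L\hat mXn\,dv,
\end{equation}
which is close to $\dot P_s>0$.

Solve the three differential equations in \eqref{bvp} with an arbitrary initial value $b(u)=b_0$. Gronwall's inequality, applied to $b$, $y_1$ and $\lambda\mu^2(x_1-1)$, yields
\[
b,\ y_1=O(|b_0|+\lambda\mu^2),\qquad x_1-1=O(\lambda|b_0|+\lambda^2\mu^2).
\]
From \eqref{nu} and \eqref{bvp} we compute $(-bn+\ip{y_1}{n^\perp})_v=gn+abn_1$. Therefore
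\[
b(L)=-b_0n(u)+\ip{y_1}{n^\perp}(u)+\int_u^L(gn+abn_1)\,dv .
\]
We insert \eqref{g}. The term $(\mu^2-\dot\mu)\lambda X$ integrates to zero against $n$ by \eqref{closing}, and the term $2\mu\hat m\lambda X$ is evaluated by \eqref{speed}. This gives
\[
b(L)=-b_0\big(n(u)+O(\lambda^2\mu^2)\big)-2\lambda\mu X(u)n(u)\dot u+O(\lambda+\lambda^3\mu^4).
\]
Hence \eqref{bvp} is uniquely solvable, and
\begin{equation}\label{est}
b(u)=-\lambda\mu\big(2X(u)\dot u+o(1)\big),\qquad b,\ y_1=O(\lambda\mu^2),\qquad x_1-1=O(\lambda^2\mu^2).
\end{equation}
It follows that
\begin{equation}\label{drift}
(y_2)_s=O(\lambda^2\mu^3),\qquad (\log X)_s=-\hat m+O(\lambda^2\mu^3).
\end{equation}
By \eqref{small} we get $y_2-p_j\to y$ and $X\to w_s$. Then $n\to\bar n$, the first closing condition gives $u(s)\to P_s$, and \eqref{speed} gives $\dot u\to\dot P_s$. So for large $j$ the maximal interval is the whole interval.

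{\bf Step 3: Admissibility.} Clearly $x_1\to1$ and $\int x_2\to0$. Put $\varrho=\lambda(\mu^2-\dot\mu)\ge\lambda\mu^2/2$, so that $g/\varrho\to w_s$.

First let $u\le v\le u+d$, with $d$ small and independent of $j$. On this interval $p_j=0$, and we may assume $\ip{y_2(r)}{y_2(v)}\ge\frac34|y_2(u)|^2$ and $x_1X\le\frac32X(u)$. We have
\[
\kappa(v)=\lambda X(u)\dot u^2\ip{y_2(u)}{y_2(v)}-\int_u^vb(r)\ip{y_2(r)}{y_2(v)}\,dr .
\]
Thus $\kappa=O(\lambda+d\lambda\mu^2)$, and $b_v=\kappa-g<0$ if $d$ is small and $j$ is large. Since $b(u)<0$, we obtain $b<0$ on the interval. Consequently
\[
\frac{\kappa}{x_1x_2}\ge\frac12\,\dot u^2|y_2(u)|^2>1 .
\]

Next we compare \eqref{bvp} with \eqref{eta}. By \eqref{bcs} and \eqref{est} the initial values of $(b,y_1)/\varrho$ tend to zero. Hence $y_1/\varrho$ converges uniformly to the function $\eta$ of the profile $(P_s,y,w_s)$. In case (a) we have $s\to0$ and $\ip{\eta}{p_j}=0$. So in both cases
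\[
\kappa/\varrho\to-\ip{\eta}{y}.
\]
For $v\ge u+d$ the limit has a positive lower bound, so $\kappa/(x_1x_2)\to\infty$ there. This proves admissibility, and also the last assertion of (a).

{\bf Step 4: The final states.} In case (b) the length of the patch is $\int ds/\cos\delta\ge\tau$, and the final states collapse to $G'$ by Step 2.

In case (a) fix a large $j$ and let $s\to2/\mu_j$. Then $\mu\to\infty$, and $\lambda^2\mu^3\to0$ because $\lambda\mu^2$ is constant. By \eqref{speed} and \eqref{drift}, $(u,y_2,X,\hat m)$ converges to some $G_j=(P,y+p_j,w,m)+o(1)$. It remains to see that $G_j$ is a limit datum. The equality in \eqref{profile} is the limit of the first closing condition. The inequality holds near the left endpoint, where $p_j=0$. It holds elsewhere because the function $\eta$ of $G_j$ converges to that of $G$ and $\ip{\eta}{p_j}=0$. Finally, (G1)--(G3) persist, since the functions $\bar n$ converge and $p_j$ vanishes on $[P,P_1]\cup[q,L]$.
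\end{proof}

We call a state \emph{stably extendable} if all sufficiently close states with the same $P$ are extendable.

\begin{corollary}\label{stable}
If $S_j$ collapses to a limit datum, then $S_j$ is stably extendable for large $j$.
\end{corollary}

\begin{proof}
Otherwise, along a subsequence, we could choose non-extendable states so close to $S_j$ that they still collapse. This contradicts Proposition \ref{collapse}(a).
\end{proof}

\section{Lengthening the indicatrix}\label{sec:pump}

Equation \eqref{z1} contains the control $b$, whereas \eqref{ode} contains $b_v$. Hence a small control of high frequency changes $a$ and leaves $z_1$ almost unchanged. If $a$ and $y_1$ oscillate in time in resonance, then $(y_2)_u=ay_1$ has a non-zero mean. This leads to

\begin{proposition}\label{pump}
Let $b^0$ be an admissible control at the state $S=(P,\delta^0,a^0,x_2^0,y_2^0)$, and let $z_1^0$ be given by \eqref{z1}. Assume that the three components of $z_2^0$ are linearly independent on $[P,P_1]$. Let $\phi$ be any smooth function supported in $(P_1,L)$, and let $\zeta^0$ be $y_1^0/|y_1^0|$ rotated by $\pi/2$.

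Then for every $\varepsilon_0>0$ and all large $\omega$ there is an admissible patch starting at $S$ whose final state is within $\varepsilon_0$ of
\[
\big(P,\ \delta^0,\ a^0,\ x_2^0,\ y_2^0+\phi\cos(\omega v)\zeta^0\big).
\]
\end{proposition}

\begin{proof}
Let $E_1,E_2$ be the standard basis of $\R^2$. By independence there are smooth functions $b_1,b_2$, supported in $(P,P_1)$, with
\[
\int b_ix_2^0=0,\qquad \int b_iy_2^0=E_i .
\]
Put $Z=\omega^{-1}\phi\sin(\omega v)\zeta^0$. Since $\zeta^0$ is $C^1$, we have $p:=Z'=\phi\cos(\omega v)\zeta^0+O(1/\omega)$.

Let $\varepsilon,\Theta>0$, let $N$ be a positive integer, and put $\sigma_i(s)=\sin(2\pi iNs)$ for $i=1,2$. For $u=P+\Theta s$, $0\le s\le1$, we use the control
\[
b=b^0+\varepsilon\sum_i\sigma_i(s)b_i-\frac{2}{\varepsilon\Theta^2}\sum_i\sigma_i'(s)Z^i ,
\]
and we substitute $a=\hat a+\frac{2}{\varepsilon\Theta}\sum_i\sigma_i(s)p^i$. Note that $a=\hat a$ for $s=0$ and $s=1$. For small $\Theta$, equation \eqref{ode} becomes
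\begin{gather*}
\delta_s=\Theta\,(b^0-\hat a)(u),\qquad
\hat a_s=\Theta\Big(\kappa-b^0_v-\varepsilon\sum_i\sigma_i(b_i)_v\Big),\\
(z_2)_s=\Big(\Theta\hat a+\frac2\varepsilon\sum_i\sigma_ip^i\Big)z_1 .
\end{gather*}

Fix $\varepsilon$ and $N$, and let $\Theta\to0$ and $\omega\Theta^2\to\infty$. Then the last term of $b$ tends to zero uniformly, and the right-hand sides are uniformly Lipschitz on bounded sets with $\delta$ near $\delta^0$. Put
\[
\tilde z_1=\Big(x_1^0,\ y_1^0+\varepsilon\sum_i\sigma_iE_i\Big),\qquad
\tilde z_2=z_2^0+\frac2\varepsilon\sum_ip^i\int_0^s\sigma_i\tilde z_1\,ds .
\]
We have $\tilde z_2=z_2^0$ on $[P,P_1]$, and $\int^vb^0(\tilde z_2-z_2^0)\to0$ uniformly by the Riemann--Lebesgue lemma. Therefore \eqref{z1}, evaluated at $(\delta^0,\tilde z_2)$, gives
\[
z_1=z_1^0+\varepsilon\sum_i\sigma_i\int_P^vb_iz_2^0+o(1).
\]
On the support of $\phi$ this is $\tilde z_1+o(1)$. So $(\delta^0,a^0,\tilde z_2)$ solves the system up to $o(1)$. By Gronwall's inequality the true solution exists for $0\le s\le1$ and differs from it by $o(1)$.

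Now $\int_0^s\sigma_i=O(1/N)$, $\int_0^s\sigma_1\sigma_2=O(1/N)$ and $\int_0^s\sigma_i^2=s/2+O(1/N)$. Altogether we obtain
\[
z_1=z_1^0+O(\varepsilon)+o(1),\qquad z_2=(x_2^0,\ y_2^0+sp)+O\Big(\frac1{\varepsilon N}\Big)+o(1),
\]
where the constants depend only on $S$, $b^0$ and $\phi$. Since $\ip{y_1^0}{p}=O(1/\omega)$, the term $sp$ does not affect $\kappa$ in the limit. We choose first $\varepsilon$ small, then $N$ large, then $\Theta$ small and finally $\omega$ large. Then $x_1$, $x_2$ and $\kappa$ stay as close to their initial values as we please, and the claim follows.
\end{proof}

\begin{remark}
This is the step which needs the fourth dimension. In $\R^3$ the normal space contains no direction orthogonal to $y_1^0$.
\end{remark}

Combining this with the results of the last section we arrive at

\begin{theorem}\label{step}
Every extendable state is the initial state of an admissible patch of length at least $1$ whose final state is stably extendable.
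\end{theorem}

\begin{proof}
By assumption, admissible patches lead from the given state to states $S_j$ which collapse to some $G=(P,y,w,m)$. By (G3) there is $P_1<q$ such that $w,y^1,y^2$ are independent on $[P,P_1]$. Choose $P_1<P_2<P^*<P_3<q$. Let $\phi$ be supported in $(P_1,q)$ and equal on $[P_2,P_3]$ to a constant $D$ with
\[
\frac{2D}{\pi}(P^*-P_2)>4+\int_P^q|y| .
\]

Apply Proposition \ref{pump} to $S_j$, with the control from Proposition \ref{collapse}(a), with $\omega_j\ge j$, and with $\varepsilon_0$ very small depending on $j$. We reach states $S_j'$ which collapse to $G$ with the oscillation \eqref{osc}. By Proposition \ref{collapse}(a), for large $j$ the state $S_j'$ is extendable with a limit datum $G_j$ whose second entry is $y+p_j+o(1)$.

The integral of the norm of this function over $[P_2,P^*]$ exceeds $3$. Near a point $v\in(P^*,P_3)$ it takes values close to both vectors $y(v)\pm D\zeta(v)$. These are independent, because $\ip{\eta}{y}\neq0=\ip{\eta}{\zeta}$. So we can fix $j$ such that Lemma \ref{path} applies to $G_j$.

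Now continue from $S_j'$ to states which collapse to $G_j$, and from these along the path by Proposition \ref{collapse}(b). By Corollary \ref{stable}, the resulting final states are eventually stably extendable.
\end{proof}

\section{The initial patch}\label{sec:initial}

The first patch has to start on a second mirror, which meets $\ell$ at the angle $\pi/4$.

\begin{proposition}\label{initial}
For suitable $q$ and $c$ there is a $c$-admissible patch whose final state is stably extendable and whose initial state has $P=0$, $\delta=\pi/4$, $a=0$ and a smooth $y_2$ which is constant near $v=0$ and near $v=L$.
\end{proposition}

\begin{proof}
{\bf Step 1: The indicatrix.} Let $(\mathbf i,\mathbf j,\nu)$ be an orthonormal basis of $\R^3$ and
\[
\T(v)=\cos v\;\mathbf i+\sin v\,\big(\cos\varphi(v)\,\mathbf j+\sin\varphi(v)\,\nu\big),\qquad 0\le v\le L .
\]
First take a smooth $\varphi$ which equals $0$ near $v=0$ and $-\pi/2$ near $v=L$. Then $k(0,v)=\sin v$. So there are positive constants such that $k(r,v)\ge c_0(v-r)$ for $r\le q_0$, $\ip{\T'(r)}{\T'(v)}>0$ for $v-r\le d$, and $|\T'|\le C_0$. We take constants which remain valid under $C^1$-small changes of $\varphi$.

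Choose $q\le q_0$ with $qC_0^2<c_0d$ and $\varphi=0$ on $[0,2q]$, and put $v_1=q/2$. Add to $\varphi$ a small smooth function which is supported in $[v_1,2q]$ and positive on $(v_1,q]$. Then $\bar n=0$ on $[0,v_1]$, $\bar n>0$ on $(v_1,q]$, $k(q,v)>0$ for $v>q$, and
\begin{equation}\label{cone}
k(r,v)+\rho\,\ip{\T'(r)}{\T'(v)}>0\qquad\text{for } r\le q,\quad r\le v\le L,\quad 0<\rho\le q .
\end{equation}
The corresponding $y$ is constant near both endpoints, and $|y|\ge1$. The arc $\T|_{[v_1,q]}$ is not part of a great circle. Hence $y^1,y^2$ are independent on $[u_1,q]$ for some $u_1\in(v_1,q)$.

Let $W(p,v)$, $0\le p\le u_1$, be given by Lemma \ref{weights}, with $\Lambda$ such that $W(u_1,\cdot),y^1,y^2$ are independent on $[u_1,q]$. The function $W$ is smooth, and it does not depend on $p$ for $p\le v_1$.

{\bf Step 2: The thin part.} In \eqref{z1} and \eqref{ode} replace $a,b,\delta,x_2,y_1$ by $\varepsilon a,\varepsilon b,\varepsilon\delta,\varepsilon x_2,\varepsilon y_1$. The new system depends smoothly on $\varepsilon$. For $\varepsilon=0$ the equations for $(x_1)_v$ and $(y_2)_u$ become $(x_1)_v=0$ and $(y_2)_u=0$, and $\tan\delta$ is replaced by $\delta$.

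Let $w(u,v)>0$ satisfy $\int_u^Lw\bar n\,dv=0$, and put $\gamma(u,v)=\int_u^vw(u,r)\T(r)\,dr$. Then
\[
\gamma_{uu}=\int_u^vw_{uu}\T\,dr-(2w_u+w_v)(u,u)\,\T(u)-w(u,u)\,\T'(u).
\]
From this one reads off that
\begin{gather*}
x_1=1,\qquad x_2=w,\qquad y_2=y,\qquad a=w_u,\qquad \delta=w(u,u),\\
b=-\ip{\gamma_{uu}}{\T},\qquad y_1^\alpha=\ip{\gamma_{uu}}{\xi_\alpha}
\end{gather*}
solves the system for $\varepsilon=0$, with $b(u,L)=0$ and
\[
\kappa=\int_u^vw_{uu}(u,r)k(r,v)\,dr-(2w_u+w_v)(u,u)\,k(u,v)+w(u,u)\ip{\T'(u)}{\T'(v)} .
\]

Put $u_0=v_1/3$. For $u_0\le u\le u_1$ we take
\[
w=\vartheta(u)W(u,v)+C\max(v_1-v,0),
\]
where $\vartheta>0$ is smooth, constant near $u_0$, and equal to $e^{-\mu u}$ for $u\ge2u_0$. The control then has one jump, at $u=v_1$. Note that $\kappa$ is linear in $w$.

For $u\ge2u_0$ and large $\mu$ the first summand contributes positively to $\kappa$. Indeed, $\int_u^vWk$ is at least a constant times $(v-u)^2$ and $k=O(v-r)$, so the integral is positive; the other two terms have a positive sum by \eqref{cone}. The second summand contributes positively for $u<v_1$, again by \eqref{cone}, and it contributes zero for $u>v_1$. So $\kappa>0$ everywhere if $\mu$ is large and $C$ is large depending on $\mu$.

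By continuous dependence, for small $\varepsilon$ the control $\varepsilon b$ yields a patch with $x_1,\kappa>0$ starting at the state $(u_0,\ \varepsilon w(u_0,u_0),\ 0,\ \varepsilon w(u_0,\cdot),\ y)$.

{\bf Step 3: The part $0\le u\le u_0$.} Let $\sin\delta(u)=e^{-\Lambda_1u}/\sqrt2$, where $\Lambda_1$ is determined by $\delta(u_0)=\varepsilon w(u_0,u_0)$. For small $\varepsilon$ we have $\Lambda_1\ge1/q$. The vector $Y(u)=\tan\delta\,(\Lambda_1\T(u)-\T'(u))$ is orthogonal to $\nu$. Put
\[
a=0,\qquad y_2=y,\qquad b=-\ip{Y(u)}{\T(v)},\qquad y_1^\alpha=\ip{Y(u)}{\xi_\alpha(v)} .
\]
This solves exactly those equations and boundary conditions which do not involve $x_1,x_2$. By \eqref{cone},
\[
b_v=\kappa=\tan\delta\,\big(\Lambda_1k(u,v)+\ip{\T'(u)}{\T'(v)}\big)>0 .
\]
Since $b(u,L)=0$, it follows that $b\le0$.

The function $x_2$ has to be independent of $u$, and it is already given for $v\ge u_0$. We extend it to $[0,u_0]$ by the Volterra equation
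\[
x_2(u)=\tan\delta(u)\Big(c_1+\int_u^L|b(u,v)|\,x_2(v)\,dv\Big),
\]
where $c_1$ is chosen so that $x_2$ is continuous at $u_0$. We have $c_1\to1$ as $\varepsilon\to0$. Hence $x_2>0$, and \eqref{z1} gives $x_1\ge c_1>0$.

{\bf Step 4: The final state.} We join the two parts and divide $x_1$ and $x_2$ by $3$, which preserves all equations. Let $\mu\to\infty$, with $\varepsilon$ sufficiently small depending on $\mu$. Then the final states collapse to $(u_1,\,y,\,W,\,-3W_p/W)$, where $W$ and $W_p$ are taken at $p=u_1$. This is a limit datum with $V=3$. By Corollary \ref{stable}, one of these final states is stably extendable. By compactness the corresponding patch is $c$-admissible for some $c$.
\end{proof}

From here on $q$ and $c$ are fixed.

\section{Smoothing along the line}\label{sec:round}

If $\delta\ne\pi/4$, then a patch and its reflection in $\ell$ have the same tangent planes along $\ell$, but different principal directions. In this section we let the principal directions turn smoothly inside a thin layer.

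\subsection{A symmetric form of the control}

Choose $q'\in(q,L)$ and smooth functions $\chi,\Psi$ of $v$ such that $\chi=\frac12$ on $[0,q]$, $\chi=0$ on $[q',L]$, $\Psi=0$ on $[0,q']$ and $\Psi=1$ near $L$. We write
\begin{equation}\label{Rsystem}
\begin{gathered}
a=-R_v+A,\qquad b=R_u+B,\qquad \delta=\pi/4+R(u,u),\\
A_u=(1-\chi)\kappa+\Psi'M,\qquad B=A(u,u)+\int_u^v\chi\kappa\,dv-\Psi M,
\end{gathered}
\end{equation}
where $M(u)=A(u,u)+\int_u^L\chi\kappa\,dv$. We require $A=R=0$ for $u=0$ and $R=0$ for $v=L$.

We have $A_u+B_v=\kappa$, $A=B$ on the diagonal, and $B=0$ near $v=L$. So for a smooth $R$ the Gauss equation and the conditions $\delta'=b-a$, $b(u,L)=0$ hold automatically. Conversely, a patch with continuous control determines $A$ and $B$, and then a $C^1$ function $R$, because the form $(b-B)\,du-(a-A)\,dv$ is closed.

For given $R\in C^1$, we regard \eqref{Rsystem}, \eqref{z1} and $(z_2)_u=az_1$ as an ordinary differential equation for $(z_2,A)$. At each time, $z_1$ and $B$ solve a linear Volterra equation in $v$, since $\Psi$ vanishes on the support of $\chi$. The solution exists as long as it remains bounded.

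Now assume that the initial value $z_2(0,\cdot)$ extends smoothly and evenly across $v=0$ and $v=L$. Assume also that $R$ vanishes near the origin and extends smoothly and oddly across $u=0$, $v=L$ and $v=u$. Then $\delta\equiv\pi/4$. Extend the solution below the diagonal by
\begin{equation}\label{swap}
(x_1,x_2,y_1,y_2,a,b)(v,u)=(x_2,x_1,-y_2,-y_1,b,a)(u,v).
\end{equation}
Then $A(u,u)=\int_0^u\chi\kappa(u,v)\,dv$. Hence on a rectangle $[0,T]\times[0,L]$, $T<q$, the extension solves a Goursat problem with smooth coefficients, in which $z_2$ and $A$ are given on $u=0$, and $z_1$ and $B$ are given on $v=0$. By uniqueness and smooth dependence, the solution is smooth. Moreover, $z_1$ and $z_2$ extend smoothly and evenly across $u=0$, $v=0$ and $v=L$.

\subsection{The layer}

Let $\tilde R$ be a smooth function on $\Delta(0,T)$, $T<q$, which vanishes near the origin and is odd across $u=0$ and $v=L$. Assume that $\tilde\delta(u)=\pi/4+\tilde R(u,u)$ lies in $(0,\pi/2)$. Let $h$ be smooth on $[0,T]$ and positive on $[0,T)$, with $|h'|<1$ and $h(T)=h'(T)=0$. Put
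\[
t=\frac{u+v}2,\qquad \sigma=\frac{v-u}{h(t)} .
\]
The \emph{layer} is the set where $t<T$ and $|\sigma|\le1$.

Fix a smooth, odd, non-decreasing function $\Sigma$ with $\Sigma=1$ on $[1,\infty)$, and a smooth function $\Xi$ with $\Xi=0$ near $0$ and $\Xi=1$ on $[1,\infty)$. For $v\ge u$ define $R=\tilde R$ outside the layer, and
\begin{equation}\label{round}
R=\Sigma(\sigma)\Big(\tilde R(t,t)+\Xi(\sigma)\big(\tilde R(u,v)-\tilde R(t,t)\big)\Big)
\end{equation}
inside. We always take $h$ so small near $0$ that $R$ vanishes near the points where the layer meets $u=0$. Then for $u<T$ the function $R$ has the symmetries required above.

\begin{lemma}\label{layer}
Consider a sequence of solutions belonging to functions $R$ of this form, each defined up to some time. Assume that $z_1,z_2$ are uniformly bounded, that the initial values converge uniformly, that the functions $\tilde R$ converge in $C^1$, and that $\tilde\delta$ stays in a compact subset of $(0,\pi/2)$.
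\begin{enumerate}
\item Above the layers, $z_2$ and $A$ are equicontinuous.
\item Choose a point in each layer. Assume that $h\to0$ at these points, and that $h'\to0$ within distance $O(h)$ of them. Then at these points
\begin{equation}\label{model}
\begin{aligned}
x_1&=X\cos\theta+o(1),& x_2&=X\sin\theta+o(1),\\
y_1&=-Y\sin\theta+o(1),& y_2&=Y\cos\theta+o(1).
\end{aligned}
\end{equation}
Here $\theta=\pi/4+(\tilde\delta-\pi/4)\Sigma(\sigma)$, and $(X\sin\tilde\delta,\,Y\cos\tilde\delta)$ is the value of $z_2$ on the edge $\sigma=1$ at the same time $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Above the layer $a$ and $b$ are bounded. So $z_2$ and $A$ are Lipschitz in $u$, and $z_1$ is Lipschitz in $v$. The horizontal segment from $u=0$ to a point above the layer does not meet the layer. Gronwall's inequality along two such segments bounds the modulus of continuity of $(z_2,A)$ in $v$ in terms of those of $\tilde R_v$ and of the initial values.

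(2) If the points are within distance $O(h)$ of the origin, then $\tilde\delta-\pi/4=O(h)$, the coefficients $a,b$ are bounded there, and the claim is clear. So we may assume that the distance is large compared with $h$.

We freeze $h,\tilde\delta,X,Y$ at the chosen point. Within distance $O(h)$ of it, \eqref{round} gives $ha=-\theta'(\sigma)+o(1)$ and $hb=-\theta'(\sigma)+o(1)$. Hence
\[
\frac{dz_1}{d\sigma}=-\theta'z_2+o(1)\quad\text{on lines } u=\mathrm{const},\qquad
\frac{dz_2}{d\sigma}=\theta'z_1+o(1)\quad\text{on lines } v=\mathrm{const}.
\]
The main terms of \eqref{model} solve these equations without error. By (1) and \eqref{swap}, they agree up to $o(1)$ with $z_2$ on $\sigma=1$ and with $z_1$ on $\sigma=-1$.

Suppose that at distance at most $(N+3)h$ from the point, and at times not later than it, the deviations of $z_1,z_2$ from the main terms are bounded by functions $F_1(\sigma),F_2(\sigma)$. Integrating from the edges, we see that at distance at most $Nh$ they are bounded by $\mathcal K(F_1,F_2)+o(1)$, where
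\[
\mathcal K(F_1,F_2)=\Big(\int_{-1}^\sigma|\theta'|F_2,\ \int_\sigma^1|\theta'|F_1\Big).
\]
Put $\alpha(\sigma)=\int_{-1}^\sigma|\theta'|$. Then $\alpha(1)=|\pi/2-2\tilde\delta|$ stays below $\pi/2$. Choose $\rho<1$ and $\varepsilon>0$ with $\alpha(1)/\rho+2\varepsilon<\pi/2$. The pair $F=\big(\sin(\alpha/\rho+\varepsilon),\,\cos(\alpha/\rho+\varepsilon)\big)$ is bounded below by $\sin\varepsilon$ and satisfies $\mathcal KF\le\rho F$. Starting from the assumed uniform bound and iterating $N$ times, we find that the deviation at the chosen point is at most $C\rho^N+o(1)$. As $N$ is arbitrary, the claim follows.
\end{proof}

Suppose that the solution belonging to \eqref{round} exists and is bounded for $u<T$. By part (1), $z_2$ and $A$ extend continuously to $u=T$ from above the layer. If $x_2>0$ there, we obtain the \emph{final state}
\[
\big(T,\ \tilde\delta(T),\ A-\tilde R_v,\ x_2,\ y_2\big).
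\]
It does satisfy \eqref{closing}. For the first condition this is clear. For the second, note that by \eqref{frame} the vector $\cos(\pi/4+R)\,e_1+\sin(\pi/4+R)\,e_2$ has a bounded $v$-derivative, and that it equals $e_0\perp\nu$ on the diagonal. The \emph{final control} is $\tilde R_u+B$, where $B$ is computed from the final state by \eqref{z1} and \eqref{Rsystem} with $\tilde R$ in place of $R$.

\begin{definition}
A \emph{rounded patch} of duration $T$ is a bounded solution on $0\le u<T$ belonging to a function \eqref{round} and to an initial state with smooth even $z_2$. We require that it is $c$-admissible for $u<T$, and that its final control is $c$-admissible at its final state.
\end{definition}

\begin{proposition}\label{rounding}
Let a rounded patch of duration $T$ be given, together with a $c$-admissible patch on $\Delta(T,T')$, $T'<q$, which leads from its final state to a state $S'$. Then for every $\varepsilon>0$ there is a rounded patch of duration $T'$ such that
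\begin{enumerate}
\item it agrees with the given one for $u\le T-\varepsilon$;
\item its final state is within $\varepsilon$ of $S'$;
\item its length is within $\varepsilon$ of the sum of the two lengths.
\end{enumerate}
Statements $(2)$ and $(3)$ also hold, with $T=0$, for the patch of Proposition \ref{initial}.
\end{proposition}

\begin{proof}
First let $T>0$. By Lemma \ref{interpolate} we may assume that the control of the new patch is continuous and starts with the final control of the rounded patch. Then $\tilde R$ extends to a $C^1$ function $R^0$ on $\Delta(0,T')$ which represents the new patch in the form \eqref{Rsystem}.

Choose smooth functions $\tilde R_j\to R^0$ in $C^1$ which are odd across $v=L$ and equal to $\tilde R$ for $u\le T$. Since $h(T)=h'(T)=0$, we can choose $T_j\uparrow T$ and thickness functions $h_j$ on $[0,T']$ with $h_j=h$ on $[0,T_j]$ and $h_j\to0$ in $C^1([T_j,T'])$. The corresponding solutions agree with the given one up to times $T_j^*\to T$.

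Let $C-1$ be a bound for $z_1,z_2$ in the given rounded patch, in the new patch, and in the main terms of \eqref{model} formed from the boundary values of the new patch. Consider the $j$-th solution on the maximal interval on which $|z_1|,|z_2|\le C$. Lemma \ref{layer}(2) applies to every sequence of layer points with $u\ge T_j^*$, so \eqref{model} holds uniformly at such points.

On the edge $\sigma=1$ we have $\theta=\tilde\delta$. So the first two conditions of \eqref{bc} hold there, with the angle $\pi/4+R^0(u,u)$, up to $o(1)$. Also $B-A=o(1)$ there, by Lemma \ref{layer}(1) and because $A_u$ and $B_v$ are bounded. Thus, above the layer, the $j$-th solution satisfies the equations of the new patch up to $o(1)$. At $u=T$ its values of $(z_2,A)$ differ by $o(1)$ from those of the new patch. By Gronwall's inequality, $z_1,z_2,A,B$ converge uniformly above the layer to those of the new patch. Together with \eqref{model}, this shows that for large $j$ the bound $C$ is never reached. So the solution exists and is bounded for $u<T'$.

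In the layer, \eqref{model} gives $x_1,x_2>0$ and
\[
\frac{\kappa}{x_1x_2}=\frac{|Y|^2}{X^2}+o(1).
\]
The right-hand side converges to the value of $\kappa/(x_1x_2)$ on the diagonal of the new patch. For $T_j^*\le u\le T$ the same statements hold with the values of the new patch at $u=T$. So for large $j$ the solution and its final control are $c$-admissible. On the diagonal the length element is $\sqrt2\,x_2\,du=(X+o(1))\,du$, which proves (3).

Now let $T=0$. The control enters \eqref{z1} only under the integral sign. Cutting it off near $v=0$, we find a $c$-admissible initial control $b_*$ with $b_*(0)=0$, and we apply Lemma \ref{interpolate}. Then $R^0$ and its gradient vanish at the origin. So $R^0$ is a $C^1$ limit of smooth functions $\tilde R_j$ which vanish near the origin and are odd across $u=0$ and $v=L$. We also approximate the initial value of $x_2$ by smooth even functions which satisfy the linear condition $\int x_2n=0$. With sufficiently small $h_j$, the argument above applies without change.
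\end{proof}

\section{The complete surface}\label{sec:complete}

We are now ready to prove the main result.

\begin{theorem}\label{main}
There is a smooth proper immersion of the sphere with four punctures into $\R^4$ which has flat normal bundle and Gauss curvature $K\le-1$. In particular, the induced metric is complete.
\end{theorem}

\begin{proof}
{\bf Step 1: A fundamental piece.} Propositions \ref{initial} and \ref{rounding} give a rounded patch whose final state is extendable. Suppose we have such a rounded patch of duration $T_i$ and of length greater than $i/2$. Theorem \ref{step} continues it by a patch of length at least $1$, which ends in a stably extendable state at a time $T_{i+1}<q$. We apply Proposition \ref{rounding} with a small $\varepsilon_i$. The result is a rounded patch of length greater than $(i+1)/2$ whose final state is again extendable. We choose $\varepsilon_i$ so small that $T_i-\varepsilon_i>T_{i-1}$ and that the unchanged part $u\le T_i-\varepsilon_i$ has length greater than $i/2$.

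Let $T_\infty=\lim T_i$. In the limit we obtain a smooth solution of \eqref{GC} on
\[
\Delta=\{0\le u<T_\infty,\ u\le v\le L\},
\]
and hence an immersion $f:\Delta\to\R^4$ with flat normal bundle and $K<-c$. We normalize $f(0,0)=0$. As $u\to T_\infty$, the point $f(u,u)$ tends to infinity along $\ell$, while $|f(u,v)-f(u,u)|<1/c$. So $f$ is proper.

{\bf Step 2: Reflections.} Let $\Gamma$ be the group generated by the reflections $r_1,r_2,r_3$ of $\R^2$ in the lines $u=0$, $v=L$ and $v=u$. The images of $\Delta$ under $\Gamma$ tile an open set $\Omega$. It is the complement of disjoint closed squares centered at the points of $(L,L)+2L\Z^2$.

The coefficients extend smoothly to $\Omega$, with the symmetries described in Section \ref{sec:round}. By uniqueness for \eqref{frame}, $f$ extends smoothly across the three sides of $\Delta$ so that $f\circ r_i=\rho_i\circ f$. Here $\rho_1$ is the reflection in the hyperplane orthogonal to the constant vector $e_1(0,\cdot)$, $\rho_2$ is the reflection in $\Pi$, and $\rho_3$ is the reflection in $\ell$.

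We know that $\ell\subset\Pi$, and that $e_1(0,\cdot)$ is orthogonal to $\nu$ and makes the angle $\pi/4$ with $e_0$. So in a suitable orthonormal basis, with first vector $e_0$ and third vector $\nu$, the map $\rho_1$ exchanges the first two coordinates, and
\[
\rho_2=\operatorname{diag}(1,1,-1,1),\qquad \rho_3=\operatorname{diag}(1,-1,-1,-1).
\]
The products $\rho_1\rho_2$, $\rho_1\rho_3$, $\rho_2\rho_3$ have the orders $2$, $4$, $2$. Hence $r_i\mapsto\rho_i$ defines a homomorphism from $\Gamma$ onto a group of order $16$, and $f$ extends to an equivariant immersion of $\Omega$.

{\bf Step 3: The quotient.} Let $\Gamma_0$ be the kernel. It preserves orientation, because $\det\rho_i=-1$. The stabilizers of $(0,0)$ and $(0,L)$ are mapped injectively. The stabilizer of $(L,L)$ meets $\Gamma_0$ in the group generated by the half-turn. Therefore $\Gamma_0$ acts freely on $\Omega$, and $\R^2/\Gamma_0$ is a sphere with four cone points of order two. These points are the centers of the removed squares. So $\Omega/\Gamma_0$ is diffeomorphic to a sphere with four punctures. It consists of $16$ copies of $\Delta$, and so $f$ descends to a proper immersion. Finally, $\sqrt c\,f$ has curvature $K<-1$.
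\end{proof}

Passing to the universal cover and using Efimov's theorem, we obtain

\begin{corollary}
The space $\R^N$ contains a smooth complete immersed surface with flat normal bundle and $K\le-1$ if and only if $N\ge4$. For $N\ge4$ there are both simply connected and non-simply connected examples.
\end{corollary}

\begin{remark}
The variation of the curvature is essential in Section \ref{sec:pump}. From \eqref{GC} one obtains $(|y_2|^2)_u=K\,(x_2^2)_u$. If $K\equiv-1$, then $|y_2|^2+x_2^2$ does not depend on $u$, and the indicatrix cannot be lengthened at will. So the present method does not decide whether the hyperbolic plane has an isometric immersion with flat normal bundle.
\end{remark}

\end{document}
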